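\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\sL}{\mathcal L}

\begin{document}

\title{Markov compacta built from chain maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dranishnikov constructed $n$-dimensional compacta, defined by one building block, whose rational dimension or mod $p$ dimension is any prescribed $k$ with $1\le k\le n$. We give a short proof that treats both families and all $k$ at once. The block is a finite part of an explicit complex made of chain maps into the $k$-skeleton of the $n$-simplex. The tools are acyclic carriers, the K\"unneth formula and the continuity of \v Cech cohomology.
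\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Markov compacta}

We consider inverse sequences $\{K_i,\phi^{i+1}_i\}$ of finite simplicial complexes in which preimages of subcomplexes are subcomplexes. The preimage in $K_{i+r}$ of a subcomplex $A\subset K_i$ is denoted by $A[r]$. A sequence is \emph{Markov} if the sequences $s\leftarrow s[1]\leftarrow s[2]\leftarrow\cdots$, for all simplices $s$ of all $K_i$, fall into finitely many isomorphism classes. Its limit is then a \emph{Markov compactum}. This is Dranishnikov's formulation \cite{Dr2} of an idea of Gromov. Pawlik \cite{Pa} proved that boundaries of hyperbolic groups are examples.

A sequence has the \emph{mesh property} if, for each $i$, the largest diameter of the image in $K_i$ of a simplex of $K_{i+r}$ tends to zero as $r\to\infty$.

\subsection{Building blocks}

Let $\Delta$ be the $n$-simplex with vertices $e_0,\dots,e_n$, and let $\beta$ denote barycentric subdivision. Our \emph{building blocks} are simplicial maps $f:L\to\beta\Delta$, where $L$ is finite and $\dim L\le n$. (In \cite{Dr2} other subdivisions are allowed, and $f$ must be onto, as ours will be.) A block is \emph{symmetric} if $f$ is equivariant for some action of the permutation group $\Sigma_{n+1}$ on $L$. For a face $\sigma\subset\Delta$ we put $L_\sigma=f^{-1}(\sigma)$.

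Let $K$ be a complex with a simplicial map $\chi:K\to\Delta$ that is injective on each simplex. Following Williams \cite{Wi}, form the pull-back
$$
\widetilde K=\{(x,y)\in K\times L:\ \chi(x)=f(y)\},\qquad \phi(x,y)=x .
$$
Write $\widetilde A=\phi^{-1}(A)$. For a simplex $s\subset K$ the set $\widetilde s$ is a copy of $L_{\chi(s)}$. These copies triangulate $\widetilde K$, and $\phi:\widetilde K\to\beta K$ is simplicial.

Start with $K_0=\Delta$ and $\chi_0=\mathrm{id}$. Put $K_{i+1}=\beta\widetilde K_i$ and $\phi^{i+1}_i=\phi$, and let $\chi_{i+1}$ send the barycenter of each $j$-simplex to $e_j$. The limit $X$ is the \emph{compactum defined by the block} $f$. We have $\dim X\le n$, since $\dim K_i\le n$ for all $i$. The sequence is Markov, because its part over a simplex $s\subset K_i$ depends only on the face $\chi_i(s)$. It has the mesh property, because each simplex of $K_{i+1}$ is mapped affinely into a simplex of $\beta K_i$, so that each step multiplies the largest diameter by at most $n/(n+1)$.

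\subsection{Cohomological dimension}

For a compactum $X$ and an abelian group $G\ne0$, the number $\dim_GX$ is the supremum of all $j$ such that $\check H^j(X,Y;G)\ne0$ for some closed $Y\subset X$. It is at most $\dim X$, it does not increase on passing to a closed subset, and it equals $k$ for a $k$-simplex \cite[\S1]{Dr1}. \v Cech cohomology is \emph{continuous}: it takes inverse limits of compact pairs to direct limits. We write $\Z_m=\Z/m\Z$, and $\Z_{(p)}$ for the integers localized at $p$.

Our purpose is to reprove the main results of \cite{Dr2}, Theorems 3.1 and 4.1 there.

\begin{Thm}[Dranishnikov]\label{main}
Let $1\le k\le n$, and let $\sL$ be a nonempty finite set of primes with product $m$. There are compacta $X$ and $X'$, each defined by one symmetric building block over the $n$-simplex, such that for all $p\in\sL$
\begin{enumerate}
\item $\dim X=\dim_{\Z_p}X=n$ and $\dim_{\Q}X=\dim_{\Z[1/m]}X=k$;
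\item $\dim X'=\dim_{\Q}X'=n$ and $\dim_{\Z_p}X'=k$.
\end{enumerate}
\end{Thm}

The case $k=1$ of (1) answered a question of Bestvina.

\begin{Rem}
The printed statement of \cite[Theorem 3.1]{Dr2} has $\dim_{\Z[1/p]}X=k$ for $p\in\sL$, whereas its proof concludes with (1). The two agree for a single prime. For several primes and $k<n$ one must invert them together, as in (1). Otherwise each integral class of degree $>k$ would be killed by powers of two different primes, so $\dim_\Z X\le k$, contrary to Alexandroff's theorem that $\dim_\Z X=\dim X$ for finite-dimensional compacta. The value $k=0$ cannot occur, since $\dim_GX=0$ implies $\dim X=0$. For both facts see \cite[\S1]{Dr1}.
\end{Rem}

\subsection{Earlier work and the method}

The only earlier proof that we know is the one in \cite{Dr2}. It builds the blocks by induction on $n$ in four cases: each of (1) and (2) is split into $k\ge2$ and $k=1$. It uses localization telescopes, the Hurewicz theorem modulo a Serre class and, for $k=1$, modifications of fundamental and higher homotopy groups. At each step the block has to stay finite and of the right dimension while keeping a cohomological extension property.

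We replace that property by the existence of a chain map from the block to the $k$-skeleton of $\Delta$. This condition \emph{passes to subcomplexes}. Hence we may start with a universal infinite complex that satisfies it by definition, and keep only the support of finitely many chains.

Several ingredients are borrowed. The infinite complex is a version of the Edwards--Walsh resolution of a simplex (\cite{Wa}, \cite{DW}, \cite[\S8]{Dr1}), with the Eilenberg--MacLane spaces given by their Dold--Kan models \cite{Ma}. Lemma~\ref{acyclic} is a classical fact of Serre's theory \cite{Se}, and we prove it by a standard $H$-space argument. Proposition~\ref{criterion}(2) is a variant of \cite[Lemmas 2.9, 2.10]{Dr2}. Our contribution is to combine these with the hereditary condition above. No result of \cite{Dr2} is used.

The proof of Theorem~\ref{main} consists of Lemma~\ref{limit}, Proposition~\ref{criterion} and Section~3. For completeness we also prove the remaining result announced in the abstract of \cite{Dr2}, as Theorem~\ref{primes}. It is not needed for the rest.

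\section{Estimates of cohomological dimension}

\subsection{Passing to the limit}

\begin{Lem}\label{limit}
Let $X$ be the limit of a sequence with the mesh property. Suppose that for every $i$ and every subcomplex $A\subset K_i$ there is $r$ such that $H^j(K_i,A;G)\to H^j(K_{i+r},A[r];G)$ is zero for all $j>k$. Then $\dim_GX\le k$.
\end{Lem}

\begin{proof}
Let $Y\subset X$ be closed, let $Y_i$ be its image in $K_i$, and let $A_i$ be the smallest subcomplex containing $Y_i$. Then $A_{i+r}\subset A_i[r]$. Each point of $A_{i+r}$ lies in a simplex that meets $Y_{i+r}$. By the mesh property, the $i$-th coordinate of any point of $\varprojlim A_i$ is therefore at distance zero from $Y_i$. Thus $\varprojlim A_i=Y$ and $\check H^j(X,Y;G)=\varinjlim H^j(K_i,A_i;G)$. The maps of this direct system factor through the maps in the hypothesis, so the limit is zero for $j>k$.
\end{proof}

The next statement is \cite[Theorem 2.4]{Dr2}. We make explicit the mesh property, which enters the proof there through Lemma 2.3 of that paper. The argument below is essentially Dranishnikov's, written with exact sequences.

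\begin{Thm}\label{primes}
If $X$ is the limit of a Markov sequence with the mesh property, then $\dim_{\Z_{(p)}}X=\dim_\Q X$ for all but finitely many primes $p$.
\end{Thm}

\begin{proof}
Let $n=\max\dim K_i$ and $d=\dim_\Q X$. For a simplex $s$ put $H_r(s)=\bigoplus_{j>d}H^j(s[r],(\partial s)[r];\Z)$. These groups are finitely generated, and $\varinjlim_r H_r(s)\otimes\Q=0$ by continuity. There are finitely many isomorphism classes of such direct systems. So we can choose $0=r_0<\dots<r_{n+1}$ and $N\ge1$ such that $N$ kills the image of $H_{r_t}(s)\to H_{r_{t+1}}(s)$ for all $s$ and all $t\le n$. If $p\nmid N$, these maps are zero with coefficients in $\Z_{(p)}$, which we now use.

Let $A\subset K_i$ be a subcomplex and $\alpha\in H^j(K_i,A)$, $j>d$. Put $B^t=A\cup K_i^{(t)}$ and $B^{-1}=A$. We claim that the pull-back of $\alpha$ to $(K_{i+r_t},A[r_t])$ comes from a class $\alpha_t\in H^j(K_{i+r_t},B^{t-1}[r_t])$. Take $\alpha_0=\alpha$. The restriction of $\alpha_t$ to $B^t[r_t]$ lies in
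$$
H^j(B^t[r_t],B^{t-1}[r_t])=\bigoplus_{\dim s=t,\ s\not\subset A}H^j(s[r_t],(\partial s)[r_t]),
$$
so it vanishes at level $r_{t+1}$. The exact sequence of a triple then gives $\alpha_{t+1}$. Since $B^n=K_i$, we have $\alpha_{n+1}=0$, and Lemma~\ref{limit} gives $\dim_{\Z_{(p)}}X\le d$. The reverse inequality holds because $\check H^*(X,Y;\Q)=\check H^*(X,Y;\Z_{(p)})\otimes\Q$.
\end{proof}

\subsection{Chain maps over a simplex}

Let $C(K;\Lambda)$ be the oriented simplicial chain complex over a commutative ring $\Lambda$. Chain maps are $\Lambda$-linear.

\begin{Def}
Let $f:L\to\beta\Delta$ be simplicial. A chain map between $C(L;\Lambda)$ and $C(\Delta;\Lambda)$, in either direction, is \emph{admissible} if it preserves the augmentation and respects the subcomplexes $C(L_\sigma;\Lambda)$ and $C(\sigma;\Lambda)$ for every face $\sigma$. The same term applies to chain maps between $C(\widetilde K;\Lambda)$ and $C(K;\Lambda)$, with $\widetilde s$ and $s$ in place of $L_\sigma$ and $\sigma$.
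\end{Def}

\begin{Prop}\label{criterion}
Let $X$ be defined by a block $f:L\to\beta\Delta$, and let $G$ be a nonzero $\Lambda$-module.
\begin{enumerate}
\item If there is an admissible $a:C(L;\Lambda)\to C(\Delta;\Lambda)$ that is zero in degrees $>k$, then $\dim_GX\le k$.
\item If there is an admissible $b:C(\Delta;\Lambda)\to C(L;\Lambda)$, then $f$ is onto and $\dim_GX=\dim X=n$.
\item If $f$ has a simplicial section over $\beta(\Delta^{(k)})$, then $\dim_GX\ge k$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $K=K_i$, and let $A\subset K$ be a subcomplex. The identifications $s\cong\chi(s)$ and $\widetilde s\cong L_{\chi(s)}$ are compatible with passing to faces of $s$. So the copies of $a$, or of $b$, over the simplices of $K$ fit together into an admissible chain map
$$
\tilde a:C(\widetilde K;\Lambda)\to C(K;\Lambda),\qquad\text{or}\qquad \tilde b:C(K;\Lambda)\to C(\widetilde K;\Lambda).
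$$
Define a simplicial map $\psi:\widetilde K\to K$ by sending each vertex $v$ to a vertex of the smallest simplex containing $\phi(v)$. Then $\psi_\#$ is admissible, and $\psi$ is linearly homotopic to $\phi$ as a map $(\widetilde K,\widetilde A)\to(K,A)$.

We use the acyclic carrier theorem \cite[\S13]{Mu}: two augmentation-preserving chain maps with a common acyclic carrier are joined by a chain homotopy with that carrier. Our carriers are the simplices of $K$. To a simplex of $\widetilde K$ we assign the smallest $s$ such that $\widetilde s$ contains it, and to a simplex of $K$ we assign itself. We obtain chain homotopies
$$
\psi_\#\simeq\tilde a,\qquad\text{respectively}\qquad \psi_\#\tilde b\simeq\mathrm{id},
$$
which respect $\widetilde A$ and $A$. Now apply $\operatorname{Hom}_\Lambda(-,G)$ to the relative chain complexes and consider
$$
\phi^*:H^j(K,A;G)\to H^j(\widetilde K,\widetilde A;G).
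$$

(1) Here $\phi^*=\tilde a^*$ is zero for $j>k$, and Lemma~\ref{limit} applies with $r=1$.

(2) Here $\tilde b^*\phi^*=\mathrm{id}$, so $\phi^*$ is injective. By continuity, $G=H^n(\Delta,\partial\Delta;G)$ embeds in $\check H^n(X,Y;G)$, where $Y$ is the preimage of $\partial\Delta$. Hence $n\le\dim_GX\le\dim X\le n$. Also $f^*$ is nonzero on $H^n(\Delta,\partial\Delta;G)$, so the closed set $f(L)$ contains every interior point of $\Delta$.

(3) If $g$ is the section, then $x\mapsto(x,g\chi_i(x))$ is a section of $\phi^{i+1}_i$ over $K_i^{(k)}$ with image in $K_{i+1}^{(k)}$. Together these sections embed $\Delta^{(k)}$ in $X$.
\end{proof}

For example, the M\"obius band is a block over a triangle, and it defines Pontryagin's surface. It has a map $a$ over $\Z[1/2]$ with $k=1$, which sends the core circle to $\frac12\partial\Delta$. It has a map $b$ over $\Z_2$, which sends $\Delta$ to the sum of all triangles.

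\section{Markov compacta with low rational or mod $p$ dimension}

Let $m>1$ be a product of distinct primes. Throughout this section
$$
(R,S)=(\Z[1/m],\Z_m)\qquad\text{or}\qquad (R,S)=(\Z_m,\Z[1/m]).
$$

\begin{Thm}\label{both}
For $1\le k\le n$ there is an $n$-dimensional compactum $X$, defined by one symmetric building block over the $n$-simplex, such that $\dim_GX=k$ for every nonzero $R$-module $G$ and $\dim_GX=n$ for every nonzero $S$-module $G$.
\end{Thm}

The group $\Q$ is a $\Z[1/m]$-module, and $\Z_p$ is a $\Z_m$-module for $p\mid m$. So the two choices of $(R,S)$ give the two parts of Theorem~\ref{main}.

\subsection{Simplicial modules}

\begin{Lem}\label{acyclic}
If $M$ is a connected simplicial $R$-module, then its underlying simplicial set has $\widetilde H_*(M;S)=0$.
\end{Lem}

\begin{proof}
Suppose that $j\ge1$ is the least degree with $H_j(M;S)\ne0$. The ring $S$ is a principal ideal domain or a finite product of fields. By the K\"unneth formula, $H_j(M\times M;S)$ is the direct sum of $H_j(M\times0;S)$ and $H_j(0\times M;S)$. On each summand, and hence on the whole group, the addition $M\times M\to M$ induces the sum of the maps induced by the two projections. Therefore $(u+v)_*=u_*+v_*$ on $H_j(M;S)$ for all simplicial maps $u,v:M\to M$. In particular, the map $x\mapsto mx$ induces multiplication by $m$.

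If $R=\Z[1/m]$, this map is an automorphism of $M$, while $m=0$ in $S$. If $R=\Z_m$, the map is constant, while $m$ is invertible in $S$. In both cases $H_j(M;S)=0$, a contradiction.
\end{proof}

\subsection{An infinite block}

\begin{Prop}\label{universal}
There are a simplicial complex $E$ with a simplicial $\Sigma_{n+1}$-action and an equivariant simplicial map $f:E\to\beta\Delta$ such that
\begin{enumerate}
\item for every face $\sigma$, the complex $E_\sigma=f^{-1}(\sigma)$ is nonempty and $\widetilde H_*(E_\sigma;S)=0$;
\item there is an admissible $a:C(E;R)\to C(\Delta;R)$ that is zero in degrees $>k$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $D^j$ be the standard $j$-simplex with ordered vertices. For a face $\sigma\subset\Delta$, let $W(\sigma)$ be the simplicial set whose $j$-simplices are the augmentation-preserving chain maps
$$
x:C(D^j;R)\longrightarrow C(\sigma^{(k)};R).
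$$
Faces and degeneracies are given by precomposition. Inside $W(\Delta)$ we have $W(\sigma)\cap W(\rho)=W(\sigma\cap\rho)$, which is empty for disjoint faces. The group $\Sigma_{n+1}$ acts on $W(\Delta)$ by postcomposition, and $\gamma W(\sigma)=W(\gamma\sigma)$ for $\gamma\in\Sigma_{n+1}$.

Take one copy of $D^j$ for each $j$-simplex of $W(\sigma)$, degenerate or not, and glue the copies along the face maps. The resulting cell complex $E(\sigma)$ has the homology of $W(\sigma)$. Its second barycentric subdivision is a simplicial complex \cite[\S2.1, Exercise 23]{Ha}. Let $E$ be $E(\Delta)$ with this triangulation.

Each vertex $v$ of $E$ lies in $E(\sigma)$ for a smallest face $\sigma$. Let $f(v)$ be the barycenter of that face. The vertices of a simplex of $E$ are the barycenters of a nested chain of cells of the first subdivision. The corresponding faces are nested too, so $f$ is simplicial, and it is clearly equivariant. The simplex lies in the largest cell of its chain. Hence it lies in $E(\sigma)$ exactly when all its vertices do, which means that $f^{-1}(\sigma)=E(\sigma)$.

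(1) Fix a vertex of $\sigma$. The constant maps of the $D^j$ to this vertex give a simplex of $W(\sigma)$ in each dimension. Subtracting these simplices identifies $W(\sigma)$ with the simplicial $R$-module of chain maps $C(D^j;R)\to C(\sigma^{(k)};R)$ whose composition with the augmentation is zero. The vertices of $W(\sigma)$ are the $0$-chains of augmentation $1$. Since $k\ge1$, any two of them differ by the boundary of a $1$-chain of $\sigma^{(k)}$, and such a chain defines an edge between them. So $W(\sigma)$ is connected, and Lemma~\ref{acyclic} applies.

(2) Let $\lambda:\beta^2D^j\to D^j$ be the simplicial map that sends each vertex to the last vertex of the smallest face of $D^j$ containing it. On the copy of $\beta^2D^j$ that corresponds to $x$, define
$$
a=x\circ\lambda_\#.
$$
The maps $\lambda$ commute with the face inclusions $D^{j-1}\to D^j$, so these definitions agree under the gluing. The resulting chain map preserves the augmentation and takes $C(E_\sigma;R)$ into $C(\sigma^{(k)};R)$.
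\end{proof}

\subsection{A finite block}

\begin{proof}[Proof of Theorem~\ref{both}]
Take $E$, $f$ and $a$ from Proposition~\ref{universal}. We define an admissible chain map $b:C(\Delta;S)\to C(E;S)$ face by face. For a vertex $v$, let $b(v)$ be a vertex of $E_v$. If $b$ is defined on the proper faces of an oriented face $\sigma$, then $b(\partial\sigma)$ is a reduced cycle in $E_\sigma$. By Proposition~\ref{universal}(1) it bounds a chain in $E_\sigma$, which we take as $b(\sigma)$.

Let $L'\subset E$ be the union of the simplices that occur in the chains $b(\sigma)$ and of their translates under $\Sigma_{n+1}$. This is a finite invariant subcomplex of dimension at most $n$. The map $b$ takes its values in $C(L';S)$, and the restriction of $a$ to $L'$ is still admissible. Put
$$
L=L'\sqcup\beta(\Delta^{(k)}).
$$
On the second summand let $f$ be the inclusion, and let $a$ be induced by a simplicial map that sends the barycenter of each face to a vertex of that face.

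Now $f:L\to\beta\Delta$ is a symmetric building block. It satisfies the hypothesis of Proposition~\ref{criterion}(1) over $R$, that of (2) over $S$, and that of (3). For the compactum $X$ it defines, parts (1) and (3) give $\dim_GX=k$ for every nonzero $R$-module $G$. Part (2) shows that $f$ is onto and that $\dim_GX=\dim X=n$ for every nonzero $S$-module $G$.
\end{proof}

\end{document}
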